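\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dirac}{\mathsf{D}_b}

\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{index}

\begin{document}
\title{A short proof of the equivariant index formula\\ in contact geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Fitzpatrick expressed the equivariant index of the Dirac operator
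$\dirac$ of a contact manifold with an elliptic group action as an integral
over fixed point sets. We prove his formula from the same starting point, the
Berline-Vergne theorem, by applying that theorem to the positive multiples of
$\dirac$. This reduces the calculation to one Gaussian integral and Fourier
inversion. Chern characters with support, cutoff functions, transgression forms
and Thom classes are not needed.
\end{abstract}

\section{Introduction}
Consider a compact manifold $M$ of dimension $2n+1$ with a co-oriented contact
distribution $E$, and an action of a compact Lie group $G$ that respects $E$ and
its co-orientation. Fix an invariant positive contact form $\alpha$ and an
invariant complex structure $J$ on $E$ compatible with $d\alpha$. Differentiation
along $E$, followed by Clifford multiplication, gives an operator $\dirac$ from
the even to the odd sections of $\bigwedge E^{0,1}$.

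The action is called {\em elliptic} if every orbit is transverse to $E$. In that
case $\dirac$ is $G$-transversally elliptic, and by \cite{AT} the difference of
characters
\begin{equation}\label{ind}
\ind^G(\dirac)(g)=\Tr(g,\ker\dirac)-\Tr(g,\ker\dirac^*)
\end{equation}
is an invariant generalized function on $G$. Its germ at $g$ is determined by its
restriction to the slice $X\mapsto ge^X$, where $X$ lies in the Lie algebra
$\g(g)$ of the centralizer of $g$.

Fitzpatrick \cite{F1} computed these germs by means of the form
\begin{equation*}
\J(E,X)=\alpha\wedge\delta_0(D\alpha(X)),
\end{equation*}
in which $D$ is the equivariant differential and $\delta_0$ is the Dirac
distribution on $\R$. Write $M(g)$ for the fixed point set of $g$, $E(g)$ for its
contact distribution and $N(g)$ for its normal bundle. The orientations and
characteristic forms in the following statement are specified in Sections
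\ref{actions} and \ref{forms}.

\begin{theorem}[Fitzpatrick]\label{main}
Suppose that $G$ acts elliptically on $(M,E)$. Let $g\in G$, and define a locally
constant function $k(g)$ on $M(g)$ by $\dim M(g)=2k(g)+1$. Then
\begin{equation}\label{fpf}
\ind^G(\dirac)(ge^X)=\int\limits_{M(g)}(2\pi i)^{-k(g)}
\frac{\Td(E(g),X)\,\J(E(g),X)}{D_\C(N(g),X)}
\end{equation}
as generalized functions of $X$ near $0\in\g(g)$. For $g=1$ this reads
\begin{equation}\label{identity}
\ind^G(\dirac)(e^X)=\frac{1}{(2\pi i)^n}\int\limits_M\Td(E,X)\,\J(E,X).
\end{equation}
\end{theorem}

The proof in \cite{F1} starts from the general theorem of Berline and Vergne
\cite{BV1,BV2}, which gives the index as an oscillatory integral over $T^*M(g)$.
The problem is to integrate over the cotangent fibres. To do so, \cite{F1} passes
to the relative and supported equivariant cohomology, with generalized
coefficients, of Paradan and Vergne \cite{PV1,PV2}. In that setting the Chern
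character is factored, the canonical 1-form $\theta$ is exchanged for its
component along $\alpha$, and one factor is compared with a Thom class. Paradan
and Vergne later gave a shorter proof of (\ref{identity})
\cite[Section 5.2]{PV3}, and Fitzpatrick extended (\ref{fpf}) to distributions of
higher corank \cite{F2}. These two proofs start from the compactly supported index
formula of \cite{PV3}, and rely on the same cohomological theory.

Our proof replaces that theory by one observation: {\em the index (\ref{ind})
does not change when $\dirac$ is divided by a number $s>0$.} After a change of
variables, the Berline-Vergne integral for $s^{-1}\dirac$ is the integral for
$\dirac$ with the $E^*$-component of $\theta$ multiplied by $s$. This integral is
an entire function of $s$, so we may put $s=0$. The fibre integral then separates
into a Gaussian integral along $E^*$, which a $2\times2$ matrix calculation
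evaluates, and a Fourier integral along $\R\alpha$, which is $\J$. All $g\in G$
are treated at once, and we never need to know that a form is closed or exact.

The Berline-Vergne theorem, stated below as Theorem \ref{bv}, is assumed here
exactly as it is in \cite{F1}. Everything else in the proof is carried out in
full. Several ingredients are known. The plan of integrating separately along
$E^*$ and $\R\alpha$, Proposition \ref{fixed}, and the expression of $\J$ as a
Fourier integral come from \cite{F1,F2}. Lemma \ref{gauss} is an integrated,
equivariant form of a formula of Mathai and Quillen \cite{MQ}; see also
\cite{PV1}. Rescaling a symbol goes back to Quillen \cite{Q}, and deforming the
1-form in an exponential $e^{iD\theta}$ is a method of Witten \cite{W} and Paradan
\cite{P}. What we add is that the invariance under this deformation can be read
off from (\ref{ind}).

\section{Elliptic actions and their fixed points}\label{actions}
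For $X\in\g$, let $X_M$ be the vector field
$X_M(x)=\frac{d}{du}\big|_{u=0}e^{-uX}\cdot x$. Define an equivariant map
$f_\alpha:M\rightarrow\g^*$ by $\langle f_\alpha,X\rangle=\alpha(X_M)$. The action
is elliptic exactly when $f_\alpha$ has no zeros, and we assume this from now on.

We take compatibility of $J$ to mean that $d\alpha(J\,\cdot\,,\cdot)$ is a
Riemannian metric on $E$, as in the example of $S^3$ in \cite[Section 4]{F1}. The
Reeb field $Y$ of $\alpha$ is invariant, and $TM=E\oplus\R Y$.

\begin{proposition}\label{fixed}
Let $g\in G$, and let $E(g)\subset E|_{M(g)}$ be the bundle of vectors fixed by
$g$.
\begin{enumerate}
\item We have $TM(g)=E(g)\oplus\R Y$ and $E|_{M(g)}=E(g)\oplus N(g)$, the second
sum being one of complex bundles. The restriction of $\alpha$ to $M(g)$ is a
contact form.
\item For every $x\in M(g)$, the restriction of $f_\alpha(x)$ to $\g(g)$ is
non-zero.
\end{enumerate}
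\end{proposition}

\begin{proof}
(1) The space $T_xM(g)$ consists of the fixed vectors in $T_xM$. Now $g$ fixes
$Y_x$ and is unitary on $E_x$, so $E_x(g)$ and its orthogonal complement in $E_x$
are complex subspaces. The form $d\alpha$ is non-degenerate on any complex
subspace.

(2) An invariant inner product identifies $f_\alpha(x)$ with a vector $X\neq0$ in
$\g$. By equivariance $X$ is fixed by $g$, so $X\in\g(g)$, and
$\langle f_\alpha(x),X\rangle=|X|^2>0$.
\end{proof}

We keep the letter $\alpha$ for the restricted form, and write $k=k(g)$. We orient
$M(g)$ by $\alpha\wedge(d\alpha)^k$. Equivalently, if $u^j+iv^j$ ($1\leq j\leq k$)
is a basis of the $(1,0)$-forms on $E_x(g)$, with $u^j,v^j$ real and extended by
zero on $Y$, then the orientation at $x$ is
\begin{equation}\label{orM}
\alpha\wedge\prod_{j=1}^k v^j\wedge u^j.
\end{equation}
Only (\ref{orM}) will be used. The theorem and its proof therefore also hold under
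the opposite sign convention for compatibility, provided $M(g)$ is oriented by
(\ref{orM}).

\section{The operator $\dirac$ and its symbol}\label{symbol}
Write $E^*\otimes\C=E^{1,0}\oplus E^{0,1}$, and let $\psi:E^*\rightarrow E^{0,1}$
be the real isomorphism $\psi(\eta)=\eta+i\,\eta\circ J$. Give $E^{0,1}$ the
Hermitian metric defined by $J$ and $d\alpha$, and an invariant Hermitian
connection $\nabla$. Both extend to $\E=\bigwedge E^{0,1}=\E^+\oplus\E^-$, graded
by parity. For $z\in E^{0,1}$, let $\epsilon(z)$ be exterior multiplication on
$\E$ and $\iota(z)$ its adjoint. Put
$\mathbf{c}(\eta)=\iota(\psi(\eta))-\epsilon(\psi(\eta))$, and let
$q:T^*M\rightarrow E^*$ be restriction. The operator of \cite{F1} is
\begin{equation*}
\dirac=\mathbf{c}\circ q\circ\nabla:\Gamma(\E^+)\rightarrow\Gamma(\E^-).
\end{equation*}

We identify $T^*M$ equivariantly with $E^{0,1}\oplus\R$ by
\begin{equation*}
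\xi\mapsto(z,t)=\big(i\psi(q(\xi)),\,\xi(Y)\big).
\end{equation*}
The principal symbol $\sigma_b(\xi)=-i\mathbf{c}(q(\xi)):\E^+\rightarrow\E^-$ then
satisfies
\begin{equation}\label{sig}
\sigma_b+\sigma_b^*=\epsilon(z)+\iota(z),\qquad(\sigma_b+\sigma_b^*)^2=|z|^2.
\end{equation}
So $\sigma_b$ is invertible except at the covectors $t\alpha$. Such a covector
annihilates the orbit only if $t=0$, and hence $\dirac$ is transversally elliptic.

Taking fixed points gives $T^*M(g)=E^{0,1}(g)\oplus\R$. We use the canonical 1-form
$\theta=-\sum\xi_j\,dx_j$ on $T^*M(g)$, with the sign chosen as in \cite{PV3}. It
splits as
\begin{equation}\label{split}
\theta=\lambda+\kappa,\qquad\lambda=-t\alpha,
\end{equation}
where $\kappa$ is a combination of 1-forms on $M(g)$ whose coefficients are
real-linear in $z$ and independent of $t$. (We omit pull-backs from $M(g)$ in the
notation.)

The manifold $T^*M(g)$ is oriented by the symplectic form
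$d\theta=\sum dx_j\wedge d\xi_j$. A covector $\xi=t\alpha+\sum(a_ju^j+b_jv^j)$ has
$z=i\sum(a_j+ib_j)(u^j-iv^j)$, so the $a_j+ib_j$ are complex coordinates on the
fibre of $E^{0,1}(g)$. Moreover
\begin{equation}\label{orT}
\alpha\,dt\prod_j u^j\,da_j\,v^j\,db_j
=\Big(\alpha\prod_j v^ju^j\Big)\,dt\,\prod_j da_j\,db_j.
\end{equation}
Thus the symplectic orientation is the product of (\ref{orM}), of $dt$, and of the
complex orientation in $z$, in this order.

\section{An example}
We test the signs on the Hopf action, which is also treated in \cite{F1}. Let
$U(1)=\{e^{i\phi}\}$ act by scalars on $S^3\subset\C^2$, and take
$\alpha=\sum(y_j\,dx_j-x_j\,dy_j)$ with the standard $J$. Then
$D\alpha(\phi)=d\alpha-\phi$ and $\int_{S^3}\alpha\wedge d\alpha=4\pi^2$. For the
connection pulled back from $\C P^1$ we have $\Td(E,\phi)=1+i\,d\alpha$. The right
side of (\ref{identity}) is therefore
\begin{equation*}
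\frac{1}{2\pi i}\int\limits_{S^3}(1+i\,d\alpha)\,\alpha\,
\big(\delta_0(\phi)-\delta_0'(\phi)\,d\alpha\big)
=2\pi\big(\delta_0(\phi)+i\delta_0'(\phi)\big).
\end{equation*}
Near $\phi=0$ this equals $\sum_{m\in\Z}(1-m)e^{im\phi}$. This is the expected
answer: on sections of weight $m$, the operator $\dirac$ is a multiple of the
Dolbeault operator of $\mathcal{O}(-m)\rightarrow\C P^1$, whose index is $1-m$.

\section{Equivariant differential forms}\label{forms}
Fix $g\in G$. From now on $X$ lies in $\g(g)$, and all forms live on $M(g)$ or
$T^*M(g)$. As in \cite{BGV}, an invariant 1-form $\beta$ has equivariant
differential $D\beta(X)=d\beta-\beta(X_M)$, and an invariant connection $\nabla$
has equivariant curvature $F(X)=\nabla^2+\mathcal{L}(X)-\nabla_{X_M}$. On
$T^*M(g)$, the field $X_M$ is replaced by its cotangent lift.

\subsection{The form $\J$}
The form $\J(E(g),X)=\alpha\wedge\delta_0(D\alpha(X))$ is defined by the finite
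Taylor series
\begin{equation*}
\J(E(g),X)=\alpha\wedge\sum_j\delta_0^{(j)}\big(-\langle f_\alpha,X\rangle\big)
\frac{(d\alpha)^j}{j!}.
\end{equation*}
Each coefficient is the pull-back of a distribution on $\R$ by a linear function on
$\g(g)$, which is non-zero by Proposition \ref{fixed}. Let $X\mapsto\beta(X)$ be a
smooth, compactly supported family of forms on $M(g)$. Applying Fourier inversion,
$\delta_0^{(j)}(u)=\frac{1}{2\pi}\int(-it)^je^{-itu}\,dt$, to each term gives
\begin{equation}\label{fourier}
\int\limits_{\R}\Big(\int\limits_{\g(g)}\beta(X)\,\alpha\,e^{-itD\alpha(X)}\,dX\Big)dt
=2\pi\int\limits_{\g(g)}\beta(X)\,\J(E(g),X)\,dX.
\end{equation}

\subsection{Characteristic forms}
For an equivariant complex bundle $V\rightarrow M(g)$ with equivariant curvature
$F_V(X)$, put
\begin{equation*}
\Td(V,X)=\det\left(\frac{F_V(X)}{e^{F_V(X)}-1}\right),\qquad
D_\C(V,X)=\det\big(1-ge^{F_V(X)}\big).
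\end{equation*}
Over $M(g)$ the connection $\nabla$ commutes with $g$. It therefore preserves the
splitting $E^{0,1}=E^{0,1}(g)\oplus N^{0,1}(g)$, and the conjugate connection
preserves $E^{1,0}=E^{1,0}(g)\oplus N^{1,0}(g)$. The forms in (\ref{fpf}) are those
of the bundles of $(1,0)$-forms:
\begin{equation*}
\Td(E(g),X)=\Td(E^{1,0}(g),X),\qquad D_\C(N(g),X)=D_\C(N^{1,0}(g),X).
\end{equation*}

An invariant connection on $TM$ induces connections on $TM(g)$ and $N(g)$, with
equivariant curvatures $R_0(X)$ and $R_1(X)$. One sets
\begin{align*}
\hat{A}^2(M(g),X)&=\det\nolimits_\R
\left(\frac{R_0(X)}{e^{R_0(X)/2}-e^{-R_0(X)/2}}\right),\\
D_\R(N(g),X)&=\det\nolimits_\R\big(1-ge^{R_1(X)}\big).
\end{align*}
We fix a ball $U$ about $0\in\g(g)$ on which all these forms are defined and
invertible.

We use the connection on $TM=E\oplus\R Y$ that is induced by $\nabla$ on $E$ and
makes $Y$ parallel. The line $\R Y$ has zero equivariant curvature, and
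$E\otimes\C\cong E^{1,0}\oplus E^{0,1}$ is a sum of two mutually dual bundles.
Since
\begin{equation*}
\left(\frac{w}{e^{w/2}-e^{-w/2}}\right)^2=\frac{-w}{e^{-w}-1}\cdot\frac{w}{e^w-1},
\end{equation*}
we obtain the equality of differential forms
\begin{equation}\label{ahat}
\frac{\hat{A}^2(M(g),X)}{D_\R(N(g),X)}
=\frac{\Td(E(g),X)}{D_\C(N(g),X)}\cdot
\frac{\Td(E^{0,1}(g),X)}{D_\C(N^{0,1}(g),X)}.
\end{equation}

\subsection{The Chern character}
Let $\W=\W^+\oplus\W^-$ be an equivariant Hermitian bundle on $M$, with an invariant
Hermitian connection $\nabla$ preserving the grading. For an equivariant symbol
$\sigma:\W^+\rightarrow\W^-$ on $T^*M$, put $v_\sigma=\sigma+\sigma^*$. The Chern
character of the superconnection $\nabla+iv_\sigma$ is the form on $T^*M(g)$ given
by
\begin{equation}\label{ch}
\Ch^g(\sigma,X)=\Str\Big(g\exp\big(-v_\sigma^2+i[\nabla,v_\sigma]+F_\W(X)\big)\Big).
\end{equation}
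As usual, odd endomorphisms anticommute with forms of odd degree.

\begin{lemma}\label{gauss}
The form $\Ch^g(\sigma_b,X)$ involves neither $t$ nor $dt$. In a local frame it is
$e^{-|z|^2}$ times a form whose coefficients are polynomial in $z,\bar z$ and
smooth in $(x,X)\in M(g)\times\g(g)$. For $X\in U$, its integral over the fibres of
$E^{0,1}(g)$ is
\begin{equation}\label{fibre}
\int\limits_z\Ch^g(\sigma_b,X)
=(2\pi i)^k\,\frac{D_\C(N^{0,1}(g),X)}{\Td(E^{0,1}(g),X)}.
\end{equation}
\end{lemma}

\begin{proof}
Take a local unitary frame $e_1,\ldots,e_n$ of $E^{0,1}|_{M(g)}$ whose first $k$
members span $E^{0,1}(g)$. Let $(\omega_{jl})$ be the connection matrix and $F(X)$
the equivariant curvature matrix. Put $\epsilon_j=\epsilon(e_j)$,
$\iota_j=\iota(e_j)$ and $\nabla z_j=dz_j+\sum_l\omega_{jl}z_l$. A matrix $A$ acts
on the exterior algebra by $\rho(A)=\sum A_{jl}\epsilon_j\iota_l$. By (\ref{sig}),
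\begin{equation*}
\Ch^g(\sigma_b,X)=e^{-|z|^2}\Str\big(g\,e^{B+\rho(F(X))}\big),\qquad
B=i\sum_{j\leq k}\big(\nabla z_j\,\epsilon_j+\overline{\nabla z_j}\,\iota_j\big).
\end{equation*}
Since $B$ has exterior degree one, each term in the expansion of the exponential
contains a bounded number of factors $B$. This proves the first two assertions.

To prove (\ref{fibre}) at a point $x$, choose the frame so that the $\omega_{jl}$
vanish at $x$. A complex matrix $A$ commuting with $g$ has the block form
$A_0\oplus A_1$ on $\C^k\oplus\C^{n-k}$, and we claim that
\begin{equation}\label{linear}
\int\limits_{\C^k}e^{-|z|^2}\Str\big(g\,e^{B+\rho(A)}\big)
=(2\pi i)^k\det\left(\frac{e^{A_0}-1}{A_0}\right)\det\big(1-ge^{A_1}\big).
\end{equation}
Both sides are entire functions of $A$. So once (\ref{linear}) is known, we may
substitute for $A$ the matrix of even forms $F(X)$, which commutes with $g$, and
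this gives (\ref{fibre}).

As $g$ is unitary, the skew-Hermitian matrices commuting with $g$ are a real form of
the space of all matrices commuting with $g$. It is therefore enough to prove
(\ref{linear}) for skew-Hermitian $A$. After a unitary change of basis in each
block, $A$ and $g$ are diagonal. The exterior algebra is the graded tensor product
of those of the $n$ coordinate lines, and both sides of (\ref{linear}) are products
over these lines. We may thus assume $n=1$ and $A=a\in\C$. Then $\rho(A)=a\Pi$,
where $\Pi=\epsilon\iota$ is the projection onto the odd line of $\bigwedge\C$.

If $k=0$, then $B=0$ and both sides are $1-ge^a$. If $k=1$, then $g=1$ and
$B=i(dz\,\epsilon+d\bar z\,\iota)$, so that
$Be^{ua\Pi}B=d\bar z\wedge dz\,(e^{ua}\iota\epsilon-\epsilon\iota)$. By Duhamel's
expansion, the part of $\Str e^{B+a\Pi}$ of exterior degree two is
\begin{align*}
\int_0^1(1-u)\Str\big(e^{(1-u)a\Pi}Be^{ua\Pi}B\big)\,du
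&=d\bar z\wedge dz\int_0^1(1-u)\big(e^{ua}+e^{(1-u)a}\big)\,du\\
&=d\bar z\wedge dz\;\frac{e^a-1}{a}.
\end{align*}
Finally, $\int_\C e^{-|z|^2}d\bar z\wedge dz=2\pi i$.
\end{proof}

\section{Computing the index}
We need the Berline-Vergne theorem only for differential operators of order
one.\footnote{The theorem is proved for ``good'' symbols: $\sigma$ and its
derivatives grow at most polynomially, and $v_\sigma^2\geq c|\xi|^2$ for some $c>0$
and all large $\xi$ in a conic neighbourhood of the covectors annihilating the
orbits. A transversally elliptic symbol that is linear in $\xi$ has these
properties, by homogeneity and compactness of $M$.} It holds on any compact
$G$-manifold $M$, and for any choice of invariant connections. Put
\begin{equation*}
\Lambda(X)=(2\pi i)^{-\dim M(g)}\frac{\hat{A}^2(M(g),X)}{D_\R(N(g),X)}.
\end{equation*}

\begin{theorem}[Berline-Vergne \cite{BV1,BV2}]\label{bv}
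Let $P:\Gamma(\W^+)\rightarrow\Gamma(\W^-)$ be a $G$-invariant, transversally
elliptic differential operator of order one, with principal symbol $\sigma$. There
is a neighbourhood of $0\in\g(g)$ such that, for every test function $\varphi$
supported in it,
\begin{multline*}
\int\limits_{\g(g)}\ind^G(P)(ge^X)\,\varphi(X)\,dX\\
=\int\limits_{T^*M(g)}\Big(\int\limits_{\g(g)}
\Lambda(X)\,e^{iD\theta(X)}\Ch^g(\sigma,X)\,\varphi(X)\,dX\Big).
\end{multline*}
\end{theorem}

\subsection{Rescaling the operator}
Recall the splitting (\ref{split}) of $\theta$. For $\varphi\in C_c^\infty(U)$ and
$s\in\C$, define
\begin{equation}\label{I}
I_\varphi(s)=\int\limits_{T^*M(g)}\Big(\int\limits_{\g(g)}
\Lambda(X)\,e^{iD(\lambda+s\kappa)(X)}\Ch^g(\sigma_b,X)\,\varphi(X)\,dX\Big).
\end{equation}

\begin{lemma}\label{entire}
The outer integral in (\ref{I}) converges absolutely, and $I_\varphi$ is an entire
function.
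\end{lemma}

\begin{proof}
The part of $D(\lambda+s\kappa)(X)$ of exterior degree zero is
$t\langle f_\alpha(x),X\rangle+s\,\ell_x(z,X)$, where $\ell_x$ is real-bilinear. The
part of degree two is nilpotent, and polynomial in $s,t,z,\bar z$. Use Lemma
\ref{gauss} and a finite partition of unity on $M(g)$. The coefficients of the inner
integral become finite sums of terms
\begin{equation*}
p(s,t,z,\bar z)\,e^{-|z|^2}\int\limits_{\g(g)}
e^{it\langle f_\alpha(x),X\rangle}\,e^{is\ell_x(z,X)}\,b(x,X)\,dX,
\end{equation*}
with $p$ a polynomial and $b$ smooth and compactly supported.

Let $\Delta$ be the Euclidean Laplacian of $\g(g)$, and integrate by parts with
$(1-\Delta)^m$. For $s$ in a bounded set, this bounds the last integral by
\begin{equation*}
C_m\big(1+t^2|f_\alpha(x)|^2\big)^{-m}e^{C_m|z|},
\end{equation*}
where the norm of $f_\alpha(x)$ is taken in $\g(g)^*$. By Proposition \ref{fixed}
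and compactness, this norm has a positive lower bound on $M(g)$. Taking $m$ large,
we see that each term is at most $C(1+t^2)^{-1}e^{-|z|^2/2}$, locally uniformly in
$s$. This bound is integrable, and each term is entire in $s$.
\end{proof}

\begin{proposition}\label{zero}
For all $\varphi$ supported in a sufficiently small ball about $0\in\g(g)$,
\begin{equation*}
\int\limits_{\g(g)}\ind^G(\dirac)(ge^X)\,\varphi(X)\,dX=I_\varphi(0).
\end{equation*}
\end{proposition}

\begin{proof}
Let $s>0$. By (\ref{ind}), the operators $s^{-1}\dirac$ and $\dirac$ have the same
index. Apply Theorem \ref{bv} to $s^{-1}\dirac$, and change variables by
$r_s(z,t)=(sz,t)$. This diffeomorphism of $T^*M(g)$ is equivariant, preserves the
orientation, and covers the identity of $M(g)$. By (\ref{sig}), (\ref{split}) and
(\ref{ch}),
\begin{equation*}
r_s^*\theta=\lambda+s\kappa,\qquad r_s^*\Ch^g(s^{-1}\sigma_b,X)=\Ch^g(\sigma_b,X).
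\end{equation*}
Hence there is a positive integer $j(s)$ such that the ball of radius $1/j(s)$ lies
in $U$, and
\begin{equation}\label{const}
\int\limits_{\g(g)}\ind^G(\dirac)(ge^X)\,\varphi(X)\,dX=I_\varphi(s)
\end{equation}
for all $\varphi$ supported in that ball. Since $[1,2]$ is uncountable, $j(s)$ takes
some value $j$ for infinitely many $s\in[1,2]$. For $\varphi$ supported in the ball
of radius $1/j$, Lemma \ref{entire} and the identity theorem show that
(\ref{const}) holds for every $s\in\C$, and in particular for $s=0$.
\end{proof}

\subsection{Integration over the fibres}
\begin{proof}[Proof of Theorem \ref{main}]
It remains to evaluate $I_\varphi(0)$. Since
$D\lambda(X)=\alpha\wedge dt-tD\alpha(X)$, we have
\begin{equation*}
e^{iD\lambda(X)}=(1+i\alpha\wedge dt)\,e^{-itD\alpha(X)}.
\end{equation*}
No other factor in (\ref{I}) contains $dt$, so only the term $i\alpha\wedge dt$
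contributes. The only factor that depends on $z$ is $\Ch^g(\sigma_b,X)$.

By Lemma \ref{entire}, the outer integral may be taken first in $z$, then in $t$,
then over $M(g)$, and by (\ref{orT}) this introduces no sign. For fixed $x$ and $t$,
the integrand has Gaussian decay in $z$ and compact support in $X$, so the integral
in $z$ may also be taken before the one in $X$. By (\ref{ahat}) and (\ref{fibre}),
\begin{equation*}
\Lambda(X)\int\limits_z\Ch^g(\sigma_b,X)
=(2\pi i)^{-k-1}\frac{\Td(E(g),X)}{D_\C(N(g),X)}.
\end{equation*}
Denote the product of this even form with $\varphi(X)$ by $\beta(X)$. Using
(\ref{fourier}), we find
\begin{align*}
I_\varphi(0)
&=i\int\limits_{M(g)}\int\limits_\R\Big(\int\limits_{\g(g)}
\beta(X)\,\alpha\,e^{-itD\alpha(X)}\,dX\Big)dt\\
&=\int\limits_{M(g)}\int\limits_{\g(g)}(2\pi i)^{-k}\,
\frac{\Td(E(g),X)\,\J(E(g),X)}{D_\C(N(g),X)}\,\varphi(X)\,dX.
\end{align*}
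Together with Proposition \ref{zero}, this is (\ref{fpf}).
\end{proof}

\begin{remark}
The non-degeneracy of $d\alpha$ served only to provide $J$, the metric and $Y$. With
the orientation (\ref{orM}), the proof applies to any invariant 1-form $\alpha$ for
which $f_\alpha$ has no zeros and $\ker\alpha$ carries an invariant complex
structure. One takes any invariant Hermitian metric, and any invariant vector field
$Y$ with $\alpha(Y)=1$. This is the setting of \cite{F2} in corank one.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AT} M.~F. Atiyah.
{\em Elliptic Operators and Compact Groups}.
Lecture Notes in Mathematics 401, Springer, 1974.

\bibitem{BGV} N.~Berline, E.~Getzler and M.~Vergne.
{\em Heat Kernels and Dirac Operators}.
Grundlehren der mathematischen Wissenschaften 298, Springer, 1992.

\bibitem{BV1} N.~Berline and M.~Vergne.
The Chern character of a transversally elliptic symbol and the equivariant index.
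{\em Invent. Math.} 124 (1996), 11--49.

\bibitem{BV2} N.~Berline and M.~Vergne.
L'indice \'equivariant des op\'erateurs transversalement elliptiques.
{\em Invent. Math.} 124 (1996), 51--101.

\bibitem{F1} S.~Fitzpatrick.
An equivariant index formula in contact geometry.
{\em Math. Res. Lett.} 16 (2009); arXiv:0712.2431.

\bibitem{F2} S.~Fitzpatrick.
An equivariant index formula for almost-CR manifolds.
{\em Int. Math. Res. Not.} (2009); arXiv:0810.0338.

\bibitem{MQ} V.~Mathai and D.~Quillen.
Superconnections, Thom classes, and equivariant differential forms.
{\em Topology} 25 (1986), 85--110.

\bibitem{P} P.-E. Paradan.
The moment map and equivariant cohomology with generalized coefficients.
{\em Topology} 39 (2000), 401--444.

\bibitem{PV1} P.-E. Paradan and M.~Vergne.
Equivariant relative Thom forms and Chern characters.
arXiv:0711.3898.

\bibitem{PV2} P.-E. Paradan and M.~Vergne.
Equivariant Chern characters with generalized coefficients.
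arXiv:0801.2822.

\bibitem{PV3} P.-E. Paradan and M.~Vergne.
Index of transversally elliptic operators.
{\em Ast\'erisque} 328 (2009), 297--338; arXiv:0804.1225.

\bibitem{Q} D.~Quillen.
Superconnections and the Chern character.
{\em Topology} 24 (1985), 89--95.

\bibitem{W} E.~Witten.
Two dimensional gauge theories revisited.
{\em J. Geom. Phys.} 9 (1992), 303--368.

\end{thebibliography}

\end{document}
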